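# One entropy estimate for the multiple access channel with confidential messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the achievability theorem of Liu, Marić, Yates and Spasojević for the multiple access channel with confidential messages. The usual proofs need one random-coding estimate for reliability and another for secrecy. We use a single lower bound on the output entropy of a random code, from which both follow by the chain rule. The proof covers the whole region and gives exponentially small error probability and total leakage. We also include a short proof of the companion outer bound.

## 1. The theorems

Logarithms are natural and all alphabets are finite. Bold letters denote sequences of length $n$. With bold arguments, $p$ denotes the product law.

The channel $p(y,z|x_1,x_2)$ is memoryless and is used without feedback. The messages $W_1,W_2$ are independent and uniform on sets of sizes $M_1,M_2$. User 1 encodes $W_1$ deterministically as $\mathbf X_1$, and user 2 encodes $W_2$ stochastically as $\mathbf X_2$. The receiver estimates both messages from $\mathbf Y$, with average error probability $P_e$. User 1 overhears $\mathbf Z$, which is called $\mathbf Y_1$ in [1].

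As in [1], a pair $(R_1,R_2)$ of nonnegative rates is *achievable* if for every $\varepsilon>0$ some code satisfies

$$M_t\ge e^{nR_t}\quad(t=1,2),\qquad P_e\le\varepsilon,\qquad H(W_2|\mathbf X_1,\mathbf Z)\ge n(R_2-\varepsilon). \tag{1}$$

The *capacity region* is the closure of the set of achievable pairs. Both theorems concern laws of the form

$$p(u)\,p(x_1|u)\,p(v|u)\,p(x_2|v)\,p(y,z|x_1,x_2). \tag{2}$$

**Theorem A (achievability).** *Suppose that $R_1,R_2\ge0$ satisfy, for some law (2),*

$$\begin{aligned}
R_1&\le I(X_1;Y|U,V),\\
R_2&\le I(V;Y|U,X_1)-I(V;Z|U,X_1),\\
R_1+R_2&\le I(X_1,V;Y|U)-I(V;Z|U,X_1).
\end{aligned}\tag{3}$$

*For every $\eta>0$ there is $\gamma>0$ such that, for all large $n$, some code has $M_t\ge e^{n(R_t-\eta)}$ for $t=1,2$ and*

$$P_e+I(W_2;\mathbf X_1,\mathbf Z)\le 2e^{-\gamma n}.$$

*In particular, the closure of the union of the regions (3) lies in the capacity region.*

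The last sentence is the main theorem of [1], its Theorem 2. It follows from the preceding bound because $H(W_2|\mathbf X_1,\mathbf Z)=\ln M_2-I(W_2;\mathbf X_1,\mathbf Z)$.

**Theorem B (outer bound; Theorem 1 of [1]).** *Every achievable pair lies in the closure of the union of the regions*

$$\begin{aligned}
R_1&\le I(X_1;Y|X_2),\\
R_2&\le I(V;Y|U,X_1)-I(V;Z|U,X_1),\\
R_1+R_2&\le I(X_1,V;Y)-I(V;Z|U,X_1),
\end{aligned}\tag{4}$$

*taken over the laws (2) with $U\to V\to(X_1,X_2)\to(Y,Z)$.*

## 2. Previous proofs and what is new

**The original proof.** The achievability proof in [1] follows Wyner [2] and Csiszár and Körner [3]. It analyses a typical-set decoder for the receiver and a second decoder for the eavesdropper. It then invokes Fano's inequality and the proof of Lemma 8 of [2]. Liang and Poor [4] obtained closely related bounds at the same time.

**The simplest known route.** The shortest later proofs of wiretap coding theorems that I know combine two separate estimates.

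1. *A decoding bound.* Short versions include Gallager's bound [5], the Markov-inequality argument of Lomnitz and Feder [6], and the stochastic-decoder bound of Yassaee, Aref and Gohari [7].
2. *A soft-covering or hashing bound.* Short versions are due to Hayashi [8, 9] and to Hou and Kramer [10].

This route already gives exponentially small leakage. It remains the method in recent multiuser work, for example [11, Lemmas 1 and 2] and [12]. Adapted to the present channel, it is the benchmark for this paper.

**What is new.** The first of the two estimates can be dropped. The soft-covering calculation produces a sum with one term for each subset of the senders, and it works equally well whichever term dominates. If the empty set dominates, it gives secrecy. If the full set dominates, it gives reliability, with exactly the multiple access rate constraints. The whole theorem therefore needs only the calculation previously spent on its secrecy half.

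| | Original proof | Simplest known route | This paper |
|---|---|---|---|
| Reliability | typical-set decoder and four error events | a decoding bound and its asymptotics | the Lemma below |
| Secrecy | second decoder, Fano, Wyner's lemma | a covering or hashing bound and its asymptotics | the same Lemma |
| Separate estimates to prove | three | two | one |

The proof has no typical sets, thresholds, error events or pairwise error probabilities. It cites no coding theorem, packing lemma or covering lemma.

**Credit for the ingredients.** The code is that of [1]. For one sender and $S_0=\varnothing$, the Lemma is the known soft-covering lemma. Its proof uses the Jensen step of [10] and a power bound as in [8, 9]. Related uses of Jensen's inequality appear in [7, 13].

Bandemer, El Gamal and Kim [14] determined output entropies of random codes up to $o(n)$, for use in a converse. The argument here needs, and obtains, an error of $o(1)$. Bounding error probability by equivocation is classical [15], and Feder and Merhav [16] proved a single-user coding theorem for equivocation.

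For Theorem B, I claim only a compact presentation. It uses the auxiliary variables of [4] and Kramer's telescoping argument, as presented in [10].

## 3. The output entropy of a random code

Let $(Q,V_1,\dots,V_k,T)$ have law $p$, with $V_1,\dots,V_k$ conditionally independent given $Q$.

A *random codebook* $\mathcal C$ consists of a sequence $\mathbf Q\sim p(\mathbf q)$ and, for each sender $j$, words $\mathbf V_j(1),\dots,\mathbf V_j(N_j)$ with law $p(\mathbf v_j|\mathbf Q)$. All words are independent given $\mathbf Q$. We assume that $\frac1n\ln N_j\to r_j<\infty$.

Choose an index tuple $A=(A_1,\dots,A_k)$ uniformly and independently of $\mathcal C$. Send the words $\mathbf V_j=\mathbf V_j(A_j)$, and draw the output $\mathbf T$ from $p(\mathbf t|\mathbf Q,\mathbf V_1,\dots,\mathbf V_k)$. Averaged over the codebook, $(\mathbf Q,\mathbf V_1,\dots,\mathbf V_k,\mathbf T)$ is i.i.d. with law $p$.

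For $S\subseteq\{1,\dots,k\}$, write $V_S=(V_j)_{j\in S}$, $N_S=\prod_{j\in S}N_j$ and $r_S=\sum_{j\in S}r_j$. Put

$$B_S=\ln N_S+nH(T|Q,V_S),\qquad b(S)=\lim_{n\to\infty}\frac{B_S}{n}=r_S+H(T|Q,V_S).$$

Revealing the indices in $S$ shows that $H(\mathbf T|\mathcal C)\le H(A_S)+H(\mathbf T|A_S,\mathcal C)\le B_S$. The Lemma says that the best of these trivial upper bounds is almost exact.

**Lemma.** *If $b$ has a unique minimizer $S_0$, then for some $\gamma>0$ and all large $n$,*

$$H(\mathbf T|\mathcal C)\ge B_{S_0}-e^{-\gamma n}.$$

*Proof.* Let $G_S=p(\mathbf T|\mathbf Q,\mathbf V_S)/N_S$. Then $G_S>0$ almost surely, and $-\mathbb E\ln G_S=B_S$.

Given the codebook, the probability $P_{\mathcal C}(\mathbf T)$ of the observed output is the average, over all index tuples $a$, of

$$p\big(\mathbf T\,\big|\,\mathbf Q,\mathbf V_1(a_1),\dots,\mathbf V_k(a_k)\big).$$

Condition on $F=(A,\mathbf Q,\mathbf V_1,\dots,\mathbf V_k,\mathbf T)$. The unsent words are still independent with laws $p(\mathbf v_j|\mathbf Q)$. Hence the term indexed by $a$ has conditional mean $p(\mathbf T|\mathbf Q,\mathbf V_S)$, where $S=\{j:a_j=A_j\}$. A given $S$ arises from at most a fraction $1/N_S$ of the tuples, so

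$$\mathbb E[P_{\mathcal C}(\mathbf T)\mid F]\le\sum_SG_S.$$

By Jensen's inequality, for $0<s\le1$,

$$\begin{aligned}
H(\mathbf T|\mathcal C)=-\mathbb E\ln P_{\mathcal C}(\mathbf T)
&\ge B_{S_0}-\mathbb E\ln\Big(1+\sum_{S\ne S_0}\frac{G_S}{G_{S_0}}\Big)\\
&\ge B_{S_0}-\frac1s\sum_{S\ne S_0}\mathbb E\Big[\Big(\frac{G_S}{G_{S_0}}\Big)^{s}\Big].
\end{aligned}\tag{5}$$

The last step uses $s\ln(1+\sum x_i)\le(1+\sum x_i)^s-1\le\sum x_i^s$ for $x_i\ge0$.

Since the letters are i.i.d., the term indexed by $S$ in the last sum equals $e^{n\psi_S(s)+o(n)}$, where

$$\psi_S(s)=s(r_{S_0}-r_S)+\ln\mathbb E\Big[\Big(\frac{p(T|Q,V_S)}{p(T|Q,V_{S_0})}\Big)^{s}\Big].$$

We have $\psi_S(0)=0$ and $\psi_S'(0)=b(S_0)-b(S)<0$. A small fixed $s$ therefore makes all these finitely many terms exponentially small. ∎

## 4. Proof of Theorem A

Assume first that $R_1,R_2>0$. Lower both rates by less than $\eta$, keeping them positive, so that the inequalities (3) become strict. We can then choose $r$ such that

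$$r>I(V;Z|U,X_1) \tag{6}$$

and

$$R_1<I(X_1;Y|U,V),\quad R_2+r<I(V;Y|U,X_1),\quad R_1+R_2+r<I(X_1,V;Y|U). \tag{7}$$

**The code.** Let $M_t=\lceil e^{nR_t}\rceil$ and $L=\lceil e^{nr}\rceil$. Draw $\mathbf U\sim p(\mathbf u)$. Given $\mathbf U$, independently draw $M_1$ words $\mathbf X_1(w_1)$ from $p(\mathbf x_1|\mathbf U)$ and $M_2L$ words $\mathbf V(w_2,\ell)$ from $p(\mathbf v|\mathbf U)$. Together with $\mathbf U$, these form the codebook $\mathcal C$.

User 1 sends $\mathbf X_1(W_1)$. User 2 privately picks $K$ uniformly from $\{1,\dots,L\}$ and sends $\mathbf X_2\sim p(\mathbf x_2|\mathbf V(W_2,K))$.

We apply the Lemma twice, and let $\gamma$ be the smaller of the two exponents.

**Reliability.** Take $k=2$, $(Q,V_1,V_2,T)=(U,X_1,V,Y)$ and $A=(W_1,(W_2,K))$. Since

$$b(S)-b(\{1,2\})=I(V_{S^c};Y|U,V_S)-r_{S^c},$$

the three inequalities (7) say exactly that $\{1,2\}$ is the unique minimizer. Also $B_{\{1,2\}}=H(A)+H(\mathbf Y|A,\mathcal C)=H(A,\mathbf Y|\mathcal C)$. The Lemma gives

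$$H(A|\mathbf Y,\mathcal C)=H(A,\mathbf Y|\mathcal C)-H(\mathbf Y|\mathcal C)\le e^{-\gamma n}. \tag{8}$$

**Secrecy.** Given $(W_1,W_2)=(w_1,w_2)$, the output $\mathbf Z$ depends on $\mathcal C$ only through $\mathbf U$, $\mathbf X_1(w_1)$ and the $L$ words $\mathbf V(w_2,\cdot)$. Because $p(v|u)=p(v|u,x_1)$, these form a random codebook with $k=1$, $Q=(U,X_1)$, $V_1=V$ and $T=Z$.

Inequality (6) says exactly that $\varnothing$ is the unique minimizer. The Lemma gives

$$H(\mathbf Z|W_1,W_2,\mathcal C)\ge nH(Z|U,X_1)-e^{-\gamma n}.$$

On the other hand, $H(\mathbf Z|W_1,\mathcal C)\le H(\mathbf Z|\mathbf U,\mathbf X_1)=nH(Z|U,X_1)$. Subtracting,

$$I(W_2;\mathbf Z|W_1,\mathcal C)\le e^{-\gamma n}. \tag{9}$$

**Fixing the codebook.** Add (8) and (9). Some realization of $\mathcal C$ satisfies

$$H(A|\mathbf Y)+I(W_2;\mathbf Z|W_1)\le2e^{-\gamma n}.$$

Use that codebook, and let the receiver choose the most probable $A$ given $\mathbf Y$. Every distribution $\pi$ satisfies $1-\max\pi\le-\ln\max\pi\le H(\pi)$. Applied to the posterior of $A$, this gives $P_e\le H(A|\mathbf Y)$. Finally,

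$$I(W_2;\mathbf X_1,\mathbf Z)\le I(W_2;W_1,\mathbf Z)=I(W_2;\mathbf Z|W_1).$$

This proves the theorem for positive rates.

**Zero rates.** A user of rate zero has a single word, which we treat as part of $Q$.

- If $R_1=0<R_2$, lower $R_2$ and choose $r$ to satisfy (6) and the middle inequality of (7). In the reliability step take $k=1$, $Q=(U,X_1)$ and $V_1=V$. The secrecy step is unchanged.
- If $R_2=0<R_1$, lower $R_1$ and set $M_2=L=1$, so that the leakage is zero. In the reliability step take $k=1$, $Q=(U,V)$ and $V_1=X_1$. This needs only the first inequality of (7).

The pair $(0,0)$ is trivial. ∎

## 5. Proof of Theorem B

Take a code satisfying (1) with $\varepsilon\le\frac12$. Put $D=H(W_1,W_2|\mathbf Y)$, and let $h$ be the binary entropy function. Fano's inequality gives

$$D\le h(\varepsilon)+\varepsilon\ln(M_1M_2)\le h(\varepsilon)+\varepsilon(n\ln|\mathcal Y|+D).$$

Thus $D\le n\delta$, where $\delta=(h(\varepsilon)+\varepsilon\ln|\mathcal Y|)/(1-\varepsilon)$ tends to $0$ with $\varepsilon$.

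Let $J$ be an independent uniform position in $\{1,\dots,n\}$, and let $X_1,X_2,Y,Z$ be the letters at position $J$. Define

$$U=(J,\mathbf X_1,\mathbf Y_{<J},\mathbf Z_{>J}),\qquad V=(U,W_2).$$

Here $X_1$ is a function of $U$, and $U$ is a function of $V$. Together with memorylessness, this gives the factorization (2) and the required Markov chain.

**The first rate.** We have $n(R_1-\delta)\le I(W_1;\mathbf Y)\le I(\mathbf X_1;\mathbf Y)$. Independence of the inputs and memorylessness give

$$I(\mathbf X_1;\mathbf Y)\le H(\mathbf Y|\mathbf X_2)-H(\mathbf Y|\mathbf X_1,\mathbf X_2)\le nI(X_1;Y|X_2). \tag{10}$$

The chain rule gives

$$I(\mathbf X_1;\mathbf Y)=nI(\mathbf X_1;Y|J,\mathbf Y_{<J})\le nI(U;Y). \tag{11}$$

**The second rate.** Replace $\mathbf Z$ by $\mathbf Y$ one letter at a time. With $d_i=H(W_2|\mathbf X_1,\mathbf Y_{\le i},\mathbf Z_{>i})$,

$$\begin{aligned}
n(R_2-\varepsilon-\delta)\le d_0-d_n&=\sum_{i=1}^n(d_{i-1}-d_i)\\
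&=n\big[H(W_2|U,Z)-H(W_2|U,Y)\big]=n\Delta,
\end{aligned}\tag{12}$$

where $\Delta=I(V;Y|U)-I(V;Z|U)$. If $\Delta<0$, replace $V$ by $U$. This raises $\Delta$ to $0$ and preserves (2), the Markov chain, (10) and (11).

Because $X_1$ is a function of $U$ and $U$ is a function of $V$, the last two right-hand sides of (4) equal $\Delta$ and $I(U;Y)+\Delta$. By (10)–(12), the pair

$$\big(\max\{R_1-\delta,0\},\ \max\{R_2-\varepsilon-\delta,0\}\big)$$

satisfies (4). Let $\varepsilon\to0$. ∎

## References

1. R. Liu, I. Marić, R. D. Yates and P. Spasojević, "The discrete memoryless multiple access channel with confidential messages," *Proc. IEEE ISIT*, 2006.
2. A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.* 54 (1975), 1355–1387.
3. I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory* 24 (1978), 339–348.
4. Y. Liang and H. V. Poor, "Generalized multiple access channels with confidential messages," arXiv:cs/0605014.
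5. R. G. Gallager, "A simple derivation of the coding theorem and some applications," *IEEE Trans. Inf. Theory* 11 (1965), 3–18.
6. Y. Lomnitz and M. Feder, "A simpler derivation of the coding theorem," arXiv:1205.1389.
7. M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696.
8. M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory* 52 (2006), 1562–1575.
9. M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," arXiv:0904.0308.
10. J. Hou and G. Kramer, "Effective secrecy: reliability, confusion and stealth," arXiv:1311.1411.
11. Y. Chen and M. Hayashi, "Adaptive coding for two-way wiretap channel under strong secrecy," arXiv:2406.16662.
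12. Y. Chen and M. Hayashi, "Two-way wiretap channel under mixed secrecy constraint," arXiv:2607.20172.
13. D. Haussler and M. Opper, "General bounds on the mutual information between a parameter and $n$ conditionally independent observations," *Proc. COLT*, 1995, 402–411.
14. B. Bandemer, A. El Gamal and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," arXiv:1210.4596.
15. M. E. Hellman and J. Raviv, "Probability of error, equivocation, and the Chernoff bound," *IEEE Trans. Inf. Theory* 16 (1970), 368–372.
16. M. Feder and N. Merhav, "Relations between entropy and error probability," *IEEE Trans. Inf. Theory* 40 (1994), 259–266.
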